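\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\On}{\mathcal O_n}
\newcommand{\cp}{\mathcal O_n\rtimes_\alpha G}

\title{A pigeonhole proof of Katsura's AF-embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katsura proved that the crossed product of a Cuntz algebra by a quasi-free action of a locally compact abelian group is AF-embeddable if the nonempty sums of the weights stay away from $0$. We give a short proof. The crossed product lies in a $C^*$-algebra generated by partial isometries, and by the pigeonhole principle any finitely many of these generate a finite $*$-semigroup. The same argument works for $\mathcal O_\infty$ and for arbitrary graph algebras.
\end{abstract}

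\section{Introduction}

Let $G$ be a locally compact abelian group with dual group $\Gamma$, written additively. Let $2\le n\le\infty$, and let $s_i$ be the generating isometries of the Cuntz algebra $\On$. A choice of weights $\omega_i\in\Gamma$ defines the \emph{quasi-free action}
\[
\alpha_t(s_i)=\langle t,\omega_i\rangle s_i\qquad(t\in G).
\]
Let $W_m$ be the set of finite words in the letters $1,\dots,m$, including the empty word $\varepsilon$. For $\mu=i_1\cdots i_k$ put $\omega_\mu=\omega_{i_1}+\dots+\omega_{i_k}$, with $\omega_\varepsilon=0$, and let
\[
\Omega_m=\overline{\{\omega_\mu:\mu\in W_m\}}.
\]
A $C^*$-algebra is \emph{AF} if it is the closure of a directed union of finite-dimensional $C^*$-subalgebras.

\begin{theorem}[Katsura]\label{main}
Suppose that $-\omega_i\notin\Omega_m$ for all integers $1\le i\le m\le n$. Then $\cp$ embeds into an AF algebra. If $G$ is second countable, the AF algebra can be chosen separable. If $G$ is compact, $\cp$ is itself AF.
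\end{theorem}

For finite $n$ the hypothesis just says that $-\omega_i\notin\Omega_n$ for every $i$, and the first assertion is the main theorem of \cite{Ka} (Theorem 3.8 there). The case $n=\infty$ is \cite[Proposition 5.1]{Ka}. The assertion for compact $G$ and finite $n$ is part of \cite[Proposition 3.9]{Ka}.

\paragraph{Previous work.}
For $G=\mathbb R$ and weights of one sign, Kishimoto and Kumjian \cite{KK} had shown that the crossed product is stably projectionless. The simplest proof of Theorem~\ref{main} that I know of in the literature is Katsura's own. He enlarges the crossed product by adjoining characteristic functions $p$ of relatively compact subsets of $\Gamma$. Then, writing $S_\mu$ for the products of the isometries, he
\begin{enumerate}\itemsep0pt
\item shows, by repeated passage to subsequences, that $pS_\mu p=0$ for long words $\mu$;
\item constructs a projection $q=p\prod_{k=1}^{M}\bigl(1-\sum_{|\mu|=k}S_\mu pS_\mu^*\bigr)$ whose translates $S_\mu qS_\mu^*$ are mutually orthogonal;
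\item proves by a telescoping identity that these translates cover $p$;
\item splits $q$ into projections $q_\tau$, indexed by functions on a finite set of words;
\item shows that the $S_\mu q_\tau S_\nu^*$ are matrix units, and deduces that the enlarged algebra is an inductive limit of finite direct sums of copies of the compact operators.
\end{enumerate}
Fang \cite{Fa} carried this scheme over to row-finite graphs obtained by attaching loops of length one to rooted trees. He remarks that the paths in a general graph are too complicated for the construction. Chlebovec and Dean \cite{CD} obtained inductive limit decompositions of crossed products of graph algebras for generic parameters. There are now also general AF-embedding theorems, notably those of Gabe \cite{Ga} and Schafhauser \cite{S1}; see the survey \cite{S2}. These concern separable algebras and rest on classification theory.

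\paragraph{What is new.}
We keep Katsura's idea of adjoining characteristic functions, and replace all five steps by one finiteness statement, Proposition~\ref{finite}. The point is to \emph{compress the isometries to a compact set before multiplying them}. A product of compressions sees only walks that stay in the compact set at every step, and the pigeonhole principle bounds the length of such walks. What remains is a finite set of operators closed under multiplication.

The proof uses no subsequences, no projections $q$ or $q_\tau$, no matrix units and no permanence properties of AF algebras. Its only outside input is the standard description of a crossed product by its regular representation. It does not identify Katsura's intermediate algebras, which the theorem does not require. In Section~\ref{graphs} the same argument removes Fang's restriction on the graph.

The finite-dimensional algebras below are analogues of the $C^*$-algebras of finite graphs without cycles \cite{KPR}. Cutting orbits into finite pieces to obtain AF algebras is also familiar from Putnam's work \cite{Pu}.

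\section{The proof}\label{proof}

\subsection*{The standard model}

Represent $\On$ faithfully and unitally on a Hilbert space $H$. Since $G$ is amenable, the regular representation of $\cp$ on $H\otimes L^2(G)$ is faithful \cite[Section 7.2]{Wi}. In it, $s_i$ acts as $s_i$ tensored with multiplication by $\overline{\langle\,\cdot\,,\omega_i\rangle}$, and $L^1(G)$ acts by convolution. The Fourier transform therefore identifies
\begin{equation}\label{model}
\cp=\overline{\operatorname{span}}\{S_\mu S_\nu^*f:\ \mu,\nu\text{ words},\ f\in C_0(\Gamma)\}\subset B(H\otimes L^2(\Gamma)).
\end{equation}
Here functions on $\Gamma$ act by multiplication on the second factor, and
\[
S_i=s_i\otimes\lambda_{\omega_i},\qquad (\lambda_\gamma\xi)(x)=\xi(x-\gamma),\qquad S_{i_1\cdots i_k}=S_{i_1}\cdots S_{i_k},\qquad S_\varepsilon=1 .
\]
For compact $K\subset\Gamma$, let $\chi_K$ be multiplication by the characteristic function of $K$. Then
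\begin{equation}\label{rel}
S_i^*S_j=\delta_{ij}1,\qquad \chi_KS_i=S_i\chi_{K-\omega_i},\qquad \chi_K\chi_L=\chi_{K\cap L}.
\end{equation}
We call the operators $\chi_K$ and $S_i\chi_K$, for $K$ compact, the \emph{generators}.

\subsection*{Finiteness}

\begin{proposition}\label{finite}
Under the hypothesis of Theorem~\ref{main}, any finitely many generators and their adjoints generate a finite multiplicative semigroup.
\end{proposition}

\begin{proof}
The given generators involve only letters $i\le m$, for some finite $m\le n$, and finitely many compact sets $K_1,\dots,K_d$. Choose a compact set $C$ containing all $K_l$ and all $K_l+\omega_i$. Below, all letters are at most $m$.

For compact $K\subset C$ define compact subsets $K^\mu\subset C$ by
\[
K^\varepsilon=K,\qquad K^i=C\cap(K-\omega_i),\qquad K^{\mu i}=(K^\mu)^i .
\]
Put $T_i=\chi_CS_i\chi_C=S_i\chi_{C^i}$. Let $T_{i_1\cdots i_k}=T_{i_1}\cdots T_{i_k}$ and $T_\varepsilon=\chi_C$. By \eqref{rel} we have $\chi_KT_i=S_i\chi_{K^i}=T_i\chi_{K^i}$, and
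\begin{equation}\label{relT}
\chi_KT_\mu=T_\mu\chi_{K^\mu},\qquad T_i^*T_j=\delta_{ij}\chi_{C^i}.
\end{equation}

\emph{Step 1: long words vanish.}
By hypothesis, $0$ lies outside the closed set $\bigcup_{i\le m}(\omega_i+\Omega_m)$, which contains $\omega_\nu$ for every nonempty word $\nu$. So there is an open neighbourhood $V$ of $0$ such that $V-V$ contains no such $\omega_\nu$. Cover $C$ by $N$ translates of $V$.

Let $\mu=i_1\cdots i_k$ and $x\in C^\mu$. By the definition of $C^\mu$, the points
\[
x_k=x,\qquad x_{j-1}=x_j+\omega_{i_j}\quad(j=k,\dots,1)
\]
all lie in $C$. For $a<b$ we have $x_a-x_b=\omega_{i_{a+1}\cdots i_b}\notin V-V$, so $x_a$ and $x_b$ do not lie in a common translate of $V$. Hence $k+1\le N$. Thus for $|\mu|\ge N$ we have $C^\mu=\emptyset$, and so
\[
K^\mu=\emptyset\quad\text{for all compact }K\subset C,\qquad T_\mu=\chi_CT_\mu=T_\mu\chi_{C^\mu}=0 .
\]

\emph{Step 2: normal form.}
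Let $\mathcal L$ be the family of finite intersections of the sets $K^\mu$, where $K\in\{C,K_1,\dots,K_d\}$ and $\mu\in W_m$. It is stable under $L\mapsto L^i$, since $(K\cap L)^i=K^i\cap L^i$. By Step 1, $\mathcal L$ is finite, and so is
\[
\Sigma=\{T_\mu\chi_LT_\nu^*:\ \mu,\nu\in W_m,\ L\in\mathcal L\}\cup\{0\}.
\]
The set $\Sigma$ is stable under left multiplication by $T_i$, by $T_i^*$, and by $\chi_K$ for $K\in\mathcal L$. Indeed, \eqref{relT} gives
\begin{align*}
T_i\cdot T_\mu\chi_LT_\nu^*&=T_{i\mu}\chi_LT_\nu^*, &
T_i^*\cdot T_{j\mu}\chi_LT_\nu^*&=\delta_{ij}\,T_\mu\chi_{C^{i\mu}\cap L}T_\nu^*,\\
\chi_K\cdot T_\mu\chi_LT_\nu^*&=T_\mu\chi_{K^\mu\cap L}T_\nu^*, &
T_i^*\cdot T_\varepsilon\chi_LT_\nu^*&=T_\varepsilon\chi_{L^i}T_{\nu i}^*.
\end{align*}
Since $\chi_C\in\Sigma$, every nonempty product $w$ of these operators satisfies $w=w\chi_C\in\Sigma$. Finally, $K_l\subset C^i$, so $S_i\chi_{K_l}=T_i\chi_{K_l}$. Hence all products of the given generators and their adjoints lie in $\Sigma$.
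\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Let $A$ be the $C^*$-algebra generated by all the generators. By Proposition~\ref{finite}, each finite set of generators generates a finite-dimensional $*$-algebra. These algebras form a directed family with dense union, so $A$ is AF.

We check that $\cp\subset A$. The identity $S_{i\mu}\chi_L=(S_i\chi_{L+\omega_\mu})(S_\mu\chi_L)$ shows by induction that $S_\mu\chi_L\in A$ for all words $\mu$ and compact $L$. Hence, for compact $K$,
\[
S_\mu S_\nu^*\chi_K=(S_\mu\chi_{K-\omega_\nu})(S_\nu\chi_{K-\omega_\nu})^*\in A .
\]
A function $f\in C_0(\Gamma)$ with $0\le f\le1$ is uniformly within $1/k$ of $\frac1k\sum_{j=1}^k\chi_{\{f\ge j/k\}}$, and the sets $\{f\ge j/k\}$ are compact. Such functions span $C_0(\Gamma)$, so \eqref{model} gives $\cp\subset A$.

If $G$ is second countable, $\cp$ is separable. It then lies in the $C^*$-algebra generated by countably many generators, which is a separable AF algebra. If $G$ is compact, $\Gamma$ is discrete and every $\chi_K$ belongs to $C_0(\Gamma)$, so $A=\cp$.\qed

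\section{Arbitrary graphs}\label{graphs}

The proof of Theorem~\ref{main} is complete. This section records a generalization that needs no further idea.

Let $E=(E^0,E^1,r,s)$ be a countable directed graph, not necessarily row-finite. Its algebra $C^*(E)$ is generated by mutually orthogonal projections $p_v$ and partial isometries $s_e$, which satisfy
\[
s_e^*s_{e'}=\delta_{ee'}p_{r(e)},\qquad p_{s(e)}s_e=s_e .
\]
It is the closed span of the $s_\mu s_\nu^*$, where $\mu,\nu$ are paths with $r(\mu)=r(\nu)$. A vertex $v$ counts as a path of length $0$, with $s_v=p_v$ and $\omega_v=0$. Weights $\omega_e\in\Gamma$ define an action by $\alpha_t(p_v)=p_v$ and $\alpha_t(s_e)=\langle t,\omega_e\rangle s_e$.

\begin{theorem}\label{graph}
Suppose that for every finite set $F\subset E^1$,
\[
0\notin\overline{\{\omega_\mu:\ \mu\text{ is a closed path of positive length with all edges in }F\}}.
\]
Then $C^*(E)\rtimes_\alpha G$ embeds into an AF algebra.
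\end{theorem}

Besides restricting the graph, Fang \cite{Fa} assumes that each compact subset of $\Gamma$ contains $\omega_\mu$ for only finitely many paths $\mu$ of positive length. In that case no closed path of positive length has weight $0$, since all its powers would too, and the weights do not accumulate at $0$. So Theorem~\ref{graph} contains his embedding theorem.

\begin{proof}
As in \eqref{model}, the crossed product is the closed span of the operators $S_\mu S_\nu^*(1\otimes f)$, where $S_\mu=s_\mu\otimes\lambda_{\omega_\mu}$, $r(\mu)=r(\nu)$ and $f\in C_0(\Gamma)$. Let $X=E^0\times\Gamma$, with $E^0$ discrete. For a compact set $K=\bigcup_v\{v\}\times K_v\subset X$ put $\chi_K=\sum_vp_v\otimes\chi_{K_v}$, a finite sum. Let $X_e=\{r(e)\}\times\Gamma$, and define $\phi_e:X_e\to X$ by $\phi_e(r(e),x)=(s(e),x+\omega_e)$. Then $\chi_K\chi_L=\chi_{K\cap L}$, and
\[
\chi_KS_e=S_e\chi_{\phi_e^{-1}(K)},\qquad S_e\chi_K=S_e\chi_{K\cap X_e},\qquad S_e^*S_{e'}\chi_K=\delta_{ee'}\chi_{K\cap X_e}.
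\]

Take finitely many generators $\chi_{K_l}$ and $S_e\chi_{K_l}$, with $e$ in a finite set $F$. Choose a compact $C\subset X$ containing all $K_l$ and all $\phi_e(K_l\cap X_e)$. Put $K^e=C\cap\phi_e^{-1}(K)$ and $T_e=\chi_CS_e\chi_C=S_e\chi_{C^e}$. Define $K^\mu$ and $T_\mu$ as before, for all words $\mu$ in the alphabet $F$. Then \eqref{relT} holds, and $S_e\chi_{K_l}=T_e\chi_{K_l}$.

Choose an open neighbourhood $V$ of $0$ such that $V-V$ contains the weight of no closed path of positive length in $F$. Cover $C$ by $N$ sets of the form $\{v\}\times(y+V)$. If $x\in C^{e_1\cdots e_k}$, then the points $x_k=x$ and $x_{j-1}=\phi_{e_j}(x_j)$ are defined and lie in $C$. If $x_a$ and $x_b$, with $a<b$, lay in one set of the cover, then $e_{a+1}\cdots e_b$ would be a closed path with weight in $V-V$. Hence $k+1\le N$. This gives Step 1, and Step 2 applies word for word. So the $C^*$-algebra $A$ generated by all $\chi_K$ and $S_e\chi_K$ is AF.

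Finally, let $Q\subset\Gamma$ be compact. For a path $e\mu$ with range $v$ we have
\[
S_{e\mu}\chi_{\{v\}\times Q}=\bigl(S_e\chi_{\{s(\mu)\}\times(Q+\omega_\mu)}\bigr)\bigl(S_\mu\chi_{\{v\}\times Q}\bigr).
\]
By induction, $S_\mu\chi_{\{r(\mu)\}\times Q}\in A$ for all $\mu$ and $Q$. If $r(\mu)=r(\nu)=v$ and $L=\{v\}\times(Q-\omega_\nu)$, it follows that $S_\mu S_\nu^*(1\otimes\chi_Q)=(S_\mu\chi_L)(S_\nu\chi_L)^*\in A$. Approximating $f$ by step functions as in Section~\ref{proof} gives $C^*(E)\rtimes_\alpha G\subset A$.
\end{proof}

\end{document}
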